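\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\title{Nef real line bundles on complete varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the nef cones of smooth complete varieties are exactly
the rational linear sections of the nef cones of projective varieties.
In particular, there is a smooth complete variety which carries a nef and
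big real line bundle but no nontrivial nef line bundle.
We also show that the existence of a nonzero nef class is not a
constructible condition in smooth proper families of complex varieties.
The construction combines a standard flip with split projective bundles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We work over an algebraically closed field $k$, whose characteristic is
arbitrary unless we say otherwise. Schemes are separated and of finite
type over $k$, and varieties are integral schemes.
We begin with two definitions.

\begin{defn}[Nef cones]\label{def1.1}
Let $X$ be a complete scheme. An \emph{$\RR$-line bundle} on $X$ is an
element of $\Pic(X)\otimes_{\mathbb Z}\RR$. We write $N^1(X)$ for the
finite-dimensional space of $\RR$-line bundles modulo numerical
equivalence, with the $\QQ$-structure given by the line bundles.
The \emph{nef cone} $\Nef(X)\subset N^1(X)$ consists of the classes
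having nonnegative degree on all curves.
\end{defn}

\begin{defn}[Rational sections]\label{def1.2}
Let $K$ be a cone in a real vector space with a $\QQ$-structure.
A \emph{rational linear section} of $K$ is its intersection with a linear
subspace defined over $\QQ$. The subspace is not required to meet the
interior of $K$. Two such cones are \emph{$\QQ$-isomorphic} if one is
mapped onto the other by an isomorphism, defined over $\QQ$, between the
smallest subspaces defined over $\QQ$ which contain them.
\end{defn}

Fujino and Miyamoto \cite{fm} extended the Nakai--Moishezon criterion to
$\RR$-line bundles on complete schemes. Their theorem describes the
ample cone of an arbitrary complete scheme. Our subject is the nef cone.
Here is the main result.

\begin{thm}[Realization of rational sections as nef cones]\label{thm1.3}
Let $Y$ be a smooth projective variety and let $V\subset N^1(Y)$ be a
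linear subspace defined over $\QQ$. Then there are a smooth complete
rational variety $X$, a closed embedding $Y\subset X$, and a linear map
$\iota\colon V\to N^1(X)$ defined over $\QQ$ such that
$\iota(\theta)|_Y=\theta$ for every $\theta\in V$ and
$$
\Nef(X)=\iota\bigl(V\cap \Nef(Y)\bigr).
$$
Moreover, $\Pic(X)\to N^1(X)$ is injective, and every nonzero nef
$\RR$-line bundle on $X$ is big.
\end{thm}

On a projective variety, the nef cone is the closure of the ample cone
(see \cite{kleiman}), so rational classes are dense in it. Its boundary
is governed by the theorem of Campana and Peternell \cite{cp}.
On a smooth complete nonprojective variety, the nef cone has empty
interior by \cite{kleiman}, and ampleness criteria do not determine it.
For toric varieties it is rational polyhedral. The closest earlier
result to Theorem \ref{thm1.3} is due to Fujino and Payne \cite{fp}, who
found smooth complete toric threefolds with $\Nef(X)=\{0\}$. See also
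\cite{fs} for toric varieties on which all nontrivial nef line bundles
are big.

By Chow's lemma, the nef cone of a complete scheme is a rational linear
section of the nef cone of a projective variety.
Theorem \ref{thm1.3} says that there is no other constraint, even for
smooth rational varieties. Its proof also gives a statement about faces
of the nef cones of projective varieties.

\begin{thm}[Characterization of nef cones of complete varieties]\label{thm1.4}
The following four classes of cones coincide up to $\QQ$-isomorphism.
\begin{enumerate}[\rm (i)]
\item Nef cones of complete schemes.
\item Nef cones of smooth complete rational varieties.
\item Faces
$\{L\in \Nef(W)\mid L\cdot C_1=\cdots=L\cdot C_n=0\}$,
where $W$ is a smooth projective rational variety and
$C_1,\ldots,C_n$ are rational curves on $W$.
\item Rational linear sections of nef cones of smooth projective varieties.
\end{enumerate}
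\end{thm}

For example, let $S_1,\ldots,S_r$ be linearly independent symmetric
matrices with rational entries. Then
$$
\Bigl\{x\in\RR^r \,\Big|\, \sum_j x_jS_j
\text{ is positive semidefinite}\Bigr\}
$$
belongs to these classes (see Lemma \ref{lem7.1}). Such a cone may be
nonzero and yet have no nonzero rational point
(compare \cite{scheiderer}). We thus obtain the following theorem. It
shows that, on smooth complete varieties, nef $\RR$-line bundles cannot
in general be approximated by nef $\QQ$-line bundles.

\begin{thm}[Irrational nef rays]\label{thm1.5}
Let $\alpha$ be a real algebraic number of degree $d$.
Then there are a smooth complete rational variety $X$ and numerically
independent $\QQ$-line bundles $L_0,\ldots,L_{d-1}$ on $X$ such that
$$
L=L_0+\alpha L_1+\cdots+\alpha^{d-1}L_{d-1}
$$
is big and $\Nef(X)=\RR_{\geq 0}L$.
If $d\geq 2$, then $\OO_X$ is the only nef line bundle on $X$.
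\end{thm}

The construction can be carried out in families. Recall that
$\Nef(X)=\{0\}$ holds if and only if the cone of curves $\NE(X)$ is the
whole space $N_1(X)$. With the help of an example of Lesieutre
\cite{lesieutre}, we show that this condition is not constructible.

\begin{thm}[Nonconstructibility]\label{thm1.6}
There is a smooth proper morphism $\mathcal X\to S$ of complex varieties,
whose fibers $X_s$ are rational varieties, with the following properties.
\begin{enumerate}[\rm (1)]
\item For very general $s$, there is a nef and big $\RR$-line bundle
on $X_s$.
\item For a Zariski dense set of points $s$, we have
$\NE(X_s)=N_1(X_s)$.
\end{enumerate}
\end{thm}

Let us explain the idea of the proof of Theorem \ref{thm1.3}.
Split projective bundles can be used to impose the nef cone of a
subvariety on an ambient variety. This device, like the use of abelian
varieties as a source of irrationality, goes back to Cutkosky
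\cite{cutkosky}. It cannot suffice, since pull-backs from the base
remain nef. We remove them by flips, which we perform on Zariski open
sets and then glue, in the spirit of Hironaka's example
(see \cite[Appendix B, Example 3.4.1]{hartshorne-ag}) and of \cite{fp}.
The flips bound certain coefficients of a nef class from above, and the
bundles bound them from below. The main point is to make the two bounds
meet while the desired classes remain nef.

We should state the limits of these results. Our varieties have large
dimension, and we do not know whether an irrational nef ray occurs on a
smooth complete threefold. We do not know whether a nef cone can be a
transcendental ray. Finally, Theorem \ref{thm1.6} concerns real classes.
It does not decide whether nefness of line bundles is an open condition
in characteristic zero.

\section{Preliminaries}\label{sec2}

We write line bundles additively. Projective bundles parametrize
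quotients of rank one. If $C\to X$ is a morphism from a smooth projective
curve and $L$ is an $\RR$-line bundle on $X$, then $L\cdot C$ denotes the
degree of its pull-back to $C$. Recall that $L$ is nef if and only if its
pull-back by a surjective morphism of complete schemes is nef.

The first lemma lets us modify a complete variety inside an open set.

\begin{lem}\label{lem2.1}
Let $X$ be a complete variety and let $U\subset X$ be a nonempty open set.
Let $p\colon U\to S$ and $p'\colon U'\to S$ be proper surjective
morphisms of varieties, and let $\Delta\subsetneq S$ be a complete closed
subset. Suppose that $U$ and $U'$ are identified over $S\setminus\Delta$.
Then gluing $X\setminus p^{-1}(\Delta)$ and $U'$ along
$p^{-1}(S\setminus\Delta)$ gives a complete variety $X'$.
\end{lem}

We say that $X'$ is obtained from $X$ by \emph{replacing $U$ with $U'$}.

\begin{proof}
The set $p^{-1}(\Delta)$ is complete, so it is closed in $X$ and the
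gluing makes sense. Let $U''\subset U\times_SU'$ be the closure of the
common open set, and glue it to $X\setminus p^{-1}(\Delta)$ to get $X''$.
The morphisms $X''\to X$ and $X''\to X'$ are proper and surjective, as
one checks locally on the targets. Hence $X''$ is complete and $X'$ is
universally closed over $k$. The diagonal of $X'$ is closed, because it
is the image of the diagonal of $X''$ under the closed map
$X''\times X''\to X'\times X'$.
\end{proof}

\begin{defn}\label{def2.2}
A closed subscheme $Z$ of a product of projective spaces is
\emph{multilinear} if $\mathcal I_Z(1,\ldots,1)$ is globally generated.
Equivalently, $Z$ is cut out as a scheme by multihomogeneous forms of
degree at most one in each group of variables.
\end{defn}

This property is preserved by linear embeddings of the factors.
The small diagonal of $(\PP^n)^q$ is multilinear, since it is defined by
$2\times 2$ minors.

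\begin{lem}\label{lem2.3}
\begin{enumerate}[\rm (1)]
\item Let $Y$ be a projective variety with embeddings into projective
spaces $P_0,P_1,\ldots,P_n$. Then the image of $Y$ in
$P_1\times\cdots\times P_n\times P_0^q$ is multilinear for $q\gg 0$.
\item Let $m\geq 2$. For each $1\leq i\leq m$, let $P_{g,i}$ be finitely
many linearly independent linear subspaces of a projective space $P_i$,
indexed by $g$. If $Z_g\subset\prod_iP_{g,i}$ is nonempty and multilinear
for every $g$, then $\bigsqcup_gZ_g\subset\prod_iP_i$ is multilinear.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of $Y$ in $P_0\times P_i$ is a graph over $Y\subset P_0$.
Locally over $P_0$, its ideal is therefore generated by linear forms in
the coordinates of $P_i$. By Serre's theorem on $P_0$, it is cut out by
forms of bidegree $(q,1)$ for $q\gg0$. Similarly, $Y\subset P_0$ is cut
out by forms of degree $q$. Together these forms define $Y$ in
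$P_0\times\cdots\times P_n$. It remains to observe that every form of
degree $q$ on $P_0$ is the restriction of a multilinear form on $P_0^q$
to the small diagonal.

(2) We may assume that the $P_{g,i}$ span $P_i$, so the coordinates of
$P_i$ are divided into blocks $z_{g,i}$. Consider the products of a
coordinate in $z_{g,i}$ and a coordinate in $z_{g',i'}$, where $g\neq g'$
and $i\neq i'$. They cut out $\bigsqcup_g\prod_iP_{g,i}$ as a scheme.
The equations of $Z_g$ involve only the blocks $z_{g,i}$, so they vanish
on the other components. Adding them gives the assertion.
\end{proof}

\section{A flip}\label{sec3}

In this section we construct the building block of our varieties.
Fix an integer $w\geq 1$ and put $N=3w+1$. We write the coordinates of
$\PP^N$ as $(u_0:u_1:z_1:z_2:z_3)$, where each $z_s$ is a block of $w$
coordinates, and those of $\PP^3$ as $(t_0:t_1:t_2:t_3)$. Put
$$
\lambda_1=u_0,\qquad \lambda_2=u_1,\qquad \lambda_3=u_0+u_1.
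$$
For $\{s,s',s''\}=\{1,2,3\}$, we define subsets of $\PP^N$ by
$$
B_s=\{\lambda_s=0,\ z_{s'}=z_{s''}=0\},\qquad
l=\{z_1=z_2=z_3=0\},\qquad
\Sigma=\bigcup_{s=1}^3\{z_s=0\}.
$$
The linear spaces $B_1,B_2,B_3$ are pairwise disjoint. The line $l$ meets
each of them in one point, and all four lie in $\Sigma$.

Let $T\to\PP^N\times\PP^3$ be the blow-up along the three disjoint smooth
centers $B_s\times\{t_s=0\}$, with exceptional divisors $E_s$.
Let $H$ and $h$ be the pull-backs of the hyperplane classes of $\PP^N$
and $\PP^3$. We put
$$
A=3H+h-E_1-E_2-E_3.
$$
Let $\gamma\subset T$ be the strict transform of $l\times\{(1:0:0:0)\}$.
Let $e_s\subset T$ be the strict transform of a general line in
$\{q_s\}\times\PP^3$, where $q_s\in B_s\setminus l$. The curves $e_s$ are
disjoint from $\gamma$. For $M=\ell H+bh-\sum_sa_sE_s$, we have
\begin{equation}\label{eq3.1}
M\cdot\gamma=\ell-a_1-a_2-a_3,\qquad M\cdot e_s=b-a_s.
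\end{equation}
In particular, $A\cdot\gamma=A\cdot e_s=0$.

\begin{lem}\label{lem3.1}
\begin{enumerate}[\rm (1)]
\item The line bundle $A$ is globally generated.
\item Put $n=3w+3$. There is a Zariski open set $U\subset T$ isomorphic
to the total space of $\OO_{\PP^1}(-1)^{\oplus n}$, with $\gamma$ as the
zero section.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f_s$ run over the linear forms vanishing on $B_s$, and let $f$
run over all linear forms on $\PP^N$. The forms
$$
f_1f_2f_3\,t_j\quad(0\leq j\leq3),\qquad
f\,f_{s'}f_{s''}\,t_s\quad(1\leq s\leq 3)
$$
have bidegree $(3,1)$ and vanish on all three centers.
At a point over $B_s$, they generate the ideal
$\mathcal I_{B_s}+(t_s)$. At any point not lying over $\bigcup_sB_s$,
they generate the unit ideal. This proves (1).

(2) The open subset of $\PP^N\times\PP^3$ where $(u_0,u_1)\neq(0,0)$ and
$t_0\neq 0$ is the total space of
$\OO_{\PP^1}(1)^{\oplus 3w}\oplus\OO_{\PP^1}^{\oplus 3}$.
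The $s$-th center meets it in the linear subspace
$z_{s'}=z_{s''}=0$, $t_s=0$ of the fiber over $\lambda_s=0$.
Near this fiber, we take the chart of the blow-up on which $\lambda_s$
generates the ideal of $E_s$. The resulting open set $U$ is a vector
bundle over $\PP^1$ with fiber coordinates
$$
\frac{z_s}{\lambda_{s'}\lambda_{s''}},\qquad
\frac{t_s}{t_0\lambda_s}\qquad(s=1,2,3).
$$
Each of these is homogeneous of degree $-1$ in the coordinates of
$\PP^N$, and their common zero locus is $\gamma$.
\end{proof}

Let $S$ be the affine variety of $2\times n$ matrices of rank at most
one. The variety $U$ is a small resolution of $S$. The other small
resolution is the total space $U^+$ of $\OO_{\PP^{n-1}}(-1)^{\oplus 2}$.
Both are dominated by the total space $\widehat U$ of
$\OO_{\PP^1\times\PP^{n-1}}(-1,-1)$. We replace $U$ with $U^+$ and with
$\widehat U$, using Lemma \ref{lem2.1}. This gives smooth complete
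varieties and birational morphisms
$$
T\longleftarrow\widehat T\longrightarrow T^+.
$$
The varieties $T$ and $T^+$ are isomorphic in codimension one. We denote
the induced isomorphism of Picard groups by $M\mapsto M^+$.
Let $\gamma^+$ be a line in the zero section $\PP^{n-1}\subset U^+$.

\begin{lem}\label{lem3.2}
We have $M^+\cdot\gamma^+=-M\cdot\gamma$ for every $M\in\Pic(T)$.
The identification of $A$ and $A^+$ on $T\setminus\gamma$ extends to an
isomorphism between their pull-backs to $\widehat T$.
\end{lem}

\begin{proof}
The group $\Pic(U)$ is generated by the pull-back of $\OO_{\PP^1}(1)$.
Its transform on $U^+$ is the pull-back of $\OO_{\PP^{n-1}}(-1)$, as one
sees from the divisor of a matrix entry. This gives the first assertion.
Since $A\cdot\gamma=0$, the line bundle $A|_U$ is trivial.
A trivialization, restricted to $U\setminus\gamma$, extends to a
trivialization of $A^+|_{U^+}$. This gives the second assertion.
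\end{proof}

Note that $T^\circ=(\PP^N\setminus\Sigma)\times\PP^3$ is an open subset
of each of $T$, $T^+$, and $\widehat T$.

\section{Modification along a subvariety}\label{sec4}

Fix $m\geq 2$, and put
$$
P=(\PP^N)^m,\qquad P^\circ=(\PP^N\setminus\Sigma)^m.
$$
Let $H_i$ be the pull-back of the hyperplane class of the $i$-th factor.
In this section we assume that the following data are given.
\begin{itemize}
\item A smooth multilinear closed subscheme $Z\subset P$ contained in
$P^\circ$. It need not be connected or equidimensional.
\item Pairwise disjoint smooth divisors $D_1,\ldots,D_m$ on $Z$.
\end{itemize}

Let $Q\to P$ be the blow-up along $D=\bigsqcup_iD_i$, and let $F_i$ be
the exceptional divisor over $D_i$. We denote the connected components
of $D$ by $D_\nu$, and the corresponding exceptional divisors by $F_\nu$.
Put
$$
\mathcal E_i=\OO_Q^{\oplus 3}\oplus\OO_Q(-F_i),\qquad
\mathcal P=\PP(\mathcal E_1)\times_Q\cdots\times_Q\PP(\mathcal E_m),
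$$
and let $\xi_i$ be the tautological line bundle of the $i$-th factor.
The inclusions $\mathcal E_i\subset\OO_Q^{\oplus 4}$ identify
$\mathcal P$ with $P\times(\PP^3)^m$ over $P\setminus D$.
Let $\mathcal P^\circ$ be the part of $\mathcal P$ over $P^\circ$.

We apply Lemma \ref{lem2.1} over $P^\circ$, with $\Delta=D$.
Replacing the open set $(T^\circ)^m=P^\circ\times(\PP^3)^m$ with
$\mathcal P^\circ$ in $T^m$, $\widehat T^m$, and $(T^+)^m$, we obtain
smooth complete rational varieties $W$, $\widehat X$, and $X$,
respectively. They come with birational morphisms
$$
W\longleftarrow\widehat X\longrightarrow X.
$$

The morphism $T^m\to P\times(\PP^3)^m$ is the blow-up of an ideal which
is trivial over $P^\circ$. Hence $W$ is a blow-up of $\mathcal P$, and so
it is projective. Its exceptional divisors over $\mathcal P$ are the
pull-backs $E_{i,s}$ of $E_s$ from the $i$-th factor of $T^m$. Thus
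$\Pic(W)$ is free with basis
$$
H_i,\quad \xi_i,\quad E_{i,s},\quad F_\nu.
$$
Since $W$ and $X$ are isomorphic in codimension one, there is an
isomorphism $\Pic(W)\to\Pic(X)$, which we again denote by $L\mapsto L^+$.

The strict transform of $Z$ in $Q$ is isomorphic to $Z$, and $F_\nu$
restricts to $D_\nu$ on it. The quotients $\mathcal E_i\to\OO_Q(-F_i)$
therefore give a closed embedding $j\colon Z\to\mathcal P^\circ$ with
\begin{equation}\label{eq4.1}
j^*\xi_i=-D_i,\qquad j^*F_\nu=D_\nu,\qquad j^*E_{i,s}=0.
\end{equation}
For $b=(b_1,\ldots,b_m)\in\RR^m$, we put
$$
A_i=3H_i+\xi_i-\sum_sE_{i,s},\qquad A(b)=\sum_ib_iA_i,
$$
and
$$
\Theta(b)=j^*A(b)=\sum_ib_i\bigl(3H_i|_Z-D_i\bigr).
$$

The next proposition produces nef classes.

\begin{prop}\label{prop4.1}
Assume that $\Theta(b)$ is nef and that
$0<\max_ib_i\leq\frac32\min_ib_i$.
Then $A(b)$ is nef and big on $W$, and $A(b)^+$ is nef and big on $X$.
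\end{prop}

\begin{proof}
By Lemma \ref{lem3.2}, $A(b)$ and $A(b)^+$ have the same pull-back to
$\widehat X$. So it is enough to consider $W$. We put
$b_-=\min_ib_i$, $b_+=\max_ib_i$, and $\overline H=\sum_iH_i$.
We will use the identity
\begin{equation}\label{eq4.2}
A_i=\frac32H_i+\xi_i+\frac12\sum_{s=1}^3
\bigl(H_i-E_{i,s'}-E_{i,s''}\bigr).
\end{equation}
Every coordinate in the block $z_s$ vanishes on $B_{s'}$ and $B_{s''}$.
It therefore gives a section of $H_i-E_{i,s'}-E_{i,s''}$.

Let $C\to W$ be a morphism from a smooth projective curve, and let $C'$
be its image in $P$, which may be a point. If $C'\cap D=\emptyset$, then
$C$ maps into the open set common to $W$ and $T^m$. In this case
$A(b)\cdot C\geq0$ by Lemma \ref{lem3.1}\,(1). In Steps
\ref{step4.1}--\ref{step4.3} we assume that $C'$ meets $D$.
Since $\xi_i$ is a quotient of the pull-back of $\mathcal E_i$, we have
\begin{equation}\label{eq4.3}
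\xi_i\cdot C\geq-\max\{F_i\cdot C,\,0\}.
\end{equation}

\setcounter{step}{0}
\begin{step}\label{step4.1}
Suppose that $C'\not\subset Z$. Then $F_i\cdot C\geq0$ for every $i$.
Since $Z$ is multilinear, some section of $\overline H$ vanishes on $Z$,
hence on $D$, but not identically on $C'$. Thus
$$
\sum_iF_i\cdot C\leq\overline H\cdot C.
$$
As $C'$ meets $D\subset P^\circ$, none of its projections to $\PP^N$ lies
in $\Sigma$. Hence $H_i-E_{i,s'}-E_{i,s''}$ has a section which is not
identically zero on $C$, for all $i$ and $s$.
By \eqref{eq4.2} and \eqref{eq4.3}, we get
$$
A(b)\cdot C\geq\sum_ib_i\Bigl(\frac32H_i-F_i\Bigr)\cdot C
\geq\Bigl(\frac32b_--b_+\Bigr)\overline H\cdot C\geq 0.
$$
\end{step}

\begin{step}\label{step4.2}
Suppose that $C'\subset Z$ and $C'\not\subset D$. Then $E_{i,s}\cdot C=0$
and $F_i\cdot C=D_i\cdot C\geq0$ for all $i$ and $s$.
By \eqref{eq4.3}, we have $A(b)\cdot C\geq\Theta(b)\cdot C\geq 0$.
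\end{step}

\begin{step}\label{step4.3}
Suppose that $C'\subset D_i$ for some $i$. All the divisors $E_{i',s}$
have degree zero on $C$, and so do $F_{i'}$ and $D_{i'}$ for $i'\neq i$.
Therefore
\begin{equation}\label{eq4.4}
A(b)\cdot C\geq 3\sum_{i'}b_{i'}H_{i'}\cdot C-b_i\max\{F_i\cdot C,\,0\}.
\end{equation}
The line bundle $\OO_Q(-F_i)|_C$ is a quotient of the pull-back of the
middle term of the conormal sequence
$$
0\to N^\vee_{Z/P}|_{D_i}\to N^\vee_{D_i/P}\to\OO_Z(-D_i)|_{D_i}\to 0.
$$
Assume first that the left term maps nontrivially to this quotient.
Since $N^\vee_{Z/P}\otimes\OO_P(\overline H)$ is globally generated, we
have $F_i\cdot C\leq\overline H\cdot C$. The right-hand side of
\eqref{eq4.4} is then at least $(3b_--b_+)\overline H\cdot C\geq0$.
Otherwise the quotient is the pull-back of the right term, so
$F_i\cdot C=D_i\cdot C$. If this number is positive, the right-hand side
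of \eqref{eq4.4} equals $\Theta(b)\cdot C\geq 0$. If it is not positive,
the right-hand side is clearly nonnegative.
Hence $A(b)$ is nef.
\end{step}

\begin{step}\label{step4.4}
The class $\overline H$ is big on $Q$, and $\sum_i\xi_i$ is ample over
$Q$ on $\mathcal P$. So $\overline H+\varepsilon\sum_i\xi_i$ is big for
small $\varepsilon>0$. The line bundles $H_i$, $\xi_i$, and
$H_i-E_{i,s'}-E_{i,s''}$ have nonzero sections, and every $b_i$ is
positive. By \eqref{eq4.2}, $A(b)$ is the sum of a positive multiple of
this big class and an effective class. Thus it is big.
\end{step}
This completes the proof of Proposition \ref{prop4.1}.
\end{proof}

We turn to the constraints on nef classes. Let $\gamma_i$ and $e_{i,s}$
be the rational curves on $W$ obtained by placing $\gamma$ and $e_s$ in
the $i$-th factor of $T^m$ and a point of $T^\circ$ in every other
factor. We call an $\RR$-line bundle $L$ on $W$ \emph{admissible} if it
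has nonnegative degree on every complete curve in $\mathcal P^\circ$ and
$$
L\cdot\gamma_i\leq 0,\qquad L\cdot e_{i,s}\geq 0
\qquad\text{for all $i$ and $s$}.
$$
If $L^+$ is nef on $X$, then $L$ is admissible. Indeed,
$\mathcal P^\circ$ and the curves $e_{i,s}$ lie in the open set common to
$W$ and $X$, and the inequality $L\cdot\gamma_i\leq0$ follows from
Lemma \ref{lem3.2}, applied to a copy of $\gamma^+$ in the $i$-th factor.

\begin{prop}\label{prop4.2}
Let
\begin{equation}\label{eq4.5}
L=\sum_i\Bigl(\ell_iH_i+b_i\xi_i-\sum_sa_{i,s}E_{i,s}\Bigr)
-\sum_\nu c_\nu F_\nu
\end{equation}
be admissible. Then the following hold.
\begin{enumerate}[\rm (1)]
\item We have $\ell_i\leq 3b_i$. If equality holds, then $a_{i,s}=b_i$
for every $s$.
\item We have $c_\nu\geq 0$ for every $\nu$.
\item The class
$\sum_i(\ell_iH_i|_Z-b_iD_i)-\sum_\nu c_\nu D_\nu$ is nef on $Z$.
\end{enumerate}
\end{prop}

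\begin{proof}
By \eqref{eq3.1}, we have $\ell_i\leq\sum_sa_{i,s}$ and
$a_{i,s}\leq b_i$. This gives (1).
Take a line in a fiber of $F_\nu\to D_\nu$, and lift it to
$\mathcal P^\circ$ by means of quotients $\mathcal E_i\to\OO_Q$.
The degree of $L$ on the lift is $c_\nu$. This gives (2).
By \eqref{eq4.1}, the class in (3) is $j^*L$.
\end{proof}

\section{Proof of Theorem \ref{thm1.3}}\label{sec5}

We now choose the data $Z,D_1,\ldots,D_m$ of Section \ref{sec4}.
One component of $Z$ will be $Y$. The others will be lines, whose role is
to impose linear equations.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Let $f_1$ and $f_2$ be the two fiber classes on $\PP^1\times\PP^1$.
We replace $Y$ with $Y\times\PP^1\times\PP^1$ and $V$ with
$V\oplus\RR(f_1-f_2)$. This does not change the cone $K=V\cap\Nef(Y)$,
and the theorem for the new pair implies the theorem for the old one.
The new $V$ has degree zero on a copy of the diagonal of
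$\PP^1\times\PP^1$. So we may assume that $\dim Y\geq2$, that $V\neq0$,
and that there is a curve $\Gamma\subset Y$ with
\begin{equation}\label{eq5.1}
\theta\cdot\Gamma=0\qquad\text{for every $\theta\in V$}.
\end{equation}

\setcounter{step}{0}
\begin{step}[Coordinates]\label{step5.1}
The closed convex cone $K$ contains no line. Hence there is a basis
$x_0,\ldots,x_r$ of the dual space of $V$, defined over $\QQ$, such that
\begin{equation}\label{eq5.2}
x_0>0\quad\text{and}\quad 5|x_j|\leq x_0\quad(1\leq j\leq r)
\qquad\text{on $K\setminus\{0\}$}.
\end{equation}
After dividing all the $x_j$ by one positive integer, we may assume that
the dual basis of $V$ is represented by line bundles $G_0,\ldots,G_r$.
Choose a very ample line bundle $R$ such that $R-2G_0$ and $R\pm G_j$,
for $1\leq j\leq r$, are very ample.

Let $q\geq2$ and $m=2r+q$. For $1\leq j\leq r$ and $2r<i\leq m$, we
define linear forms on $V$ and very ample line bundles on $Y$ by
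\begin{align*}
b_j&=x_0+x_j, & b_{r+j}&=x_0-x_j, & b_i&=x_0,\\
R_j&=R+G_j, & R_{r+j}&=R-G_j, & R_i&=R.
\end{align*}
By Lemma \ref{lem2.3}\,(1), we can fix $q$ so large that the embedding of
$Y$ given by $|R_1|,\ldots,|R_m|$ is multilinear. By Bertini's theorem,
there is a smooth irreducible ample divisor $D_Y\in|3mR-6G_0|$.
We have
\begin{equation}\label{eq5.3}
3\sum_{i=1}^mb_i(\theta)R_i-b_m(\theta)D_Y\equiv 6\theta
\qquad\text{for every $\theta\in V$}.
\end{equation}
The map $\theta\mapsto b(\theta)\in\RR^m$ is injective. Its image is the
common kernel of the linear forms
$$
b_j+b_{r+j}-2b_m\quad(1\leq j\leq r),\qquad b_i-b_m\quad(2r<i<m)
$$
on $\RR^m$. Let $\Phi$ be the set consisting of these forms, their
negatives, and the zero form. Every $\varphi=\sum_i\varphi_ib_i$ in
$\Phi$ has integer coefficients with $|\varphi_i|\leq2$.
\end{step}

\begin{step}[The variety $X$]\label{step5.2}
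For each $\varphi\in\Phi$, let $Z_\varphi$ be a copy of $\PP^1$, embedded
as the small diagonal of $(\PP^1)^m$. We put
$$
Z=Y\sqcup\bigsqcup_{\varphi\in\Phi}Z_\varphi.
$$
Take $w$ large. For each $i$, we place the $i$-th ambient projective
spaces of the components of $Z$ as independent linear subspaces of
$\PP^{w-1}$. Then we embed $\PP^{w-1}$ in $\PP^N\setminus\Sigma$ by
$z\mapsto(0:0:z:z:z)$. By Lemma \ref{lem2.3}\,(2), $Z$ becomes a smooth
multilinear subscheme of $P$ contained in $P^\circ$. We have $H_i|_Y=R_i$
and $H_i\cdot Z_\varphi=1$.

We define the divisors $D_i$ on each component of $Z$.
On $Y$, we let $D_m$ be $D_Y$, and we let $D_i$ be empty for $i<m$.
On $Z_\varphi$, we let $D_i$ consist of $3-\varphi_i$ points, all the
chosen points being distinct. Then
\begin{equation}\label{eq5.4}
\Theta(b)\cdot Z_\varphi=\varphi(b)\quad(b\in\RR^m),\qquad
\Theta(b(\theta))|_Y\equiv 6\theta\quad(\theta\in V).
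\end{equation}
Let $W$ and $X$ be the varieties attached to these data in
Section \ref{sec4}. We embed $Y$ in $X$ by $j$, and put
$$
\iota(\theta)=\frac16A(b(\theta))^+.
$$
This map is defined over $\QQ$, and $\iota(\theta)|_Y=\theta$ by
\eqref{eq5.4}.
\end{step}

\begin{step}[Classes in $K$ give nef classes]\label{step5.3}
Let $\theta\in K\setminus\{0\}$. By \eqref{eq5.2}, every $b_i(\theta)$
lies between $\frac45x_0(\theta)$ and $\frac65x_0(\theta)$, and
$x_0(\theta)>0$. By \eqref{eq5.4}, $\Theta(b(\theta))$ is nef on $Y$ and
has degree zero on each $Z_\varphi$. So Proposition \ref{prop4.1} shows
that $A(b(\theta))$ and $\iota(\theta)$ are nef and big.
\end{step}

\begin{step}[There are no other nef classes]\label{step5.4}
We claim that every admissible $L\in\Pic(W)\otimes_{\mathbb Z}\RR$ is
equal to $A(b(\theta))$ for some $\theta\in K$.
Write $L$ as in \eqref{eq4.5}. Applying Proposition \ref{prop4.2}\,(3) to
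the line $Z_\varphi$, we obtain
\begin{equation}\label{eq5.5}
\varphi(b)\geq\sum_i(3b_i-\ell_i)+\sum_{D_\nu\subset Z_\varphi}c_\nu.
\end{equation}
Every term on the right is nonnegative by Proposition \ref{prop4.2}\,(1)
and (2). The set $\Phi$ is nonempty and is stable under
$\varphi\mapsto-\varphi$. Hence both sides of \eqref{eq5.5} vanish for
every $\varphi$. It follows that $b=b(\theta)$ for some $\theta\in V$,
that $\ell_i=3b_i$ and $a_{i,s}=b_i$ for all $i$ and $s$, and that
$c_\nu=0$ unless $D_\nu=D_Y$.

Let $c\geq0$ be the remaining coefficient. By
Proposition \ref{prop4.2}\,(3) and \eqref{eq5.3}, the class
$6\theta-cD_Y$ is nef on $Y$. Its degree on $\Gamma$ is $-cD_Y\cdot\Gamma$
by \eqref{eq5.1}. Since $D_Y$ is ample, we get $c=0$. Thus $\theta$ is
nef and $L=A(b(\theta))$, as claimed.
\end{step}

If $L^+$ is nef, then $L$ is admissible. So Steps \ref{step5.3} and
\ref{step5.4} show that $\Nef(X)=\iota(K)$ and that every nonzero nef
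$\RR$-line bundle on $X$ is big. Finally, suppose that $L^+$ is
numerically trivial. Then $L=A(b(\theta))$ by Step \ref{step5.4}, and
restriction to $Y$ gives $\theta=0$. As $\Pic(X)$ is free, the map
$\Pic(X)\to N^1(X)$ is injective.
\end{proof}

We record one immediate consequence.

\begin{cor}\label{cor5.1}
Over $\mathbb C$, there is a smooth complete rational variety $X$ with a
nef and big line bundle such that every morphism from $X$ to a projective
variety is constant.
\end{cor}

\begin{proof}
By Mumford's example \cite[Chapter I, Example 10.6]{hartshorne-ample},
there are a smooth projective surface $Y$ and a line bundle $M$ on $Y$
such that $M^2=0$ and $M\cdot C>0$ for every curve $C$.
Apply Theorem \ref{thm1.3} with $V=\RR M$. A multiple of $\iota(M)$ is a
nef and big line bundle. If $f\colon X\to\PP^n$ were nonconstant, then
$f^*\OO(1)$ would be a positive multiple of $\iota(M)$. So $f|_Y$ would
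contract no curve, and $M$ would be ample. This contradicts $M^2=0$.
\end{proof}

\section{Proof of Theorem \ref{thm1.4}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm1.4}]
Theorem \ref{thm1.3} shows that (iv) is contained in (ii), and (ii) is
obviously contained in (i).

Let $X$ be a complete scheme. By Chow's lemma and de Jong's theorem
\cite[Theorem 4.1]{dejong}, each irreducible component of $X$ is the
image of a smooth projective variety $Y_a$. Put $Y=\prod_aY_a$.
Pulling back to each $Y_a$ and taking the exterior sum, we get an
injective linear map $N^1(X)\to N^1(Y)$ defined over $\QQ$. The inverse
image of $\Nef(Y)$ is $\Nef(X)$. So (i) is contained in (iv).

A cone in (iii) is cut out of $\Nef(W)$ by rational linear equations, so
it belongs to (iv). Conversely, let $K$ be a cone in (iv), and let $W$ be
the smooth projective rational variety from the proof of
Theorem \ref{thm1.3}. Consider the face of $\Nef(W)$ on which all the
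rational curves $\gamma_i$ and $e_{i,s}$ have degree zero.
It contains $A(b(\theta))$ for every $\theta\in K$, by \eqref{eq3.1} and
Step \ref{step5.3} of that proof. Its elements are admissible, so by
Step \ref{step5.4} it contains nothing else. The map
$\theta\mapsto A(b(\theta))$ is defined over $\QQ$, and it is injective
on $V$ by \eqref{eq5.4}. Hence this face is $\QQ$-isomorphic to $K$.
\end{proof}

\section{Proofs of Theorems \ref{thm1.5} and \ref{thm1.6}}\label{sec7}

We need two standard facts, whose short proofs we include.
The second is an instance of the method of moment and localizing matrices
(see \cite{lasserre}).

\begin{lem}\label{lem7.1}
Let $E$ be an elliptic curve. There is an injective linear map
$S\mapsto L(S)$, defined over $\QQ$, from the space of real symmetric
$g\times g$ matrices to $N^1(E^g)$ such that $L(S)$ is nef if and only if
$S$ is positive semidefinite.
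\end{lem}

\begin{proof}
For $v\in\mathbb Z^g$, let $\phi_v\colon E^g\to E$ be the corresponding
homomorphism. By the theorem of the cube, the class of
$\phi_v^*\OO_E(0)$ is a quadratic function of $v$. So there is a linear
map $L$ with $L(vv^{\mathsf T})=\phi_v^*\OO_E(0)$.
For $y\in\mathbb Z^g$, the degree of $L(S)$ along the homomorphism
$E\to E^g$ given by $y$ is $y^{\mathsf T}Sy$. Hence $L$ is injective, and
$S$ is positive semidefinite when $L(S)$ is nef. Conversely, a positive
semidefinite matrix is a limit of nonnegative combinations of the
matrices $vv^{\mathsf T}$, and each $L(vv^{\mathsf T})$ is nef.
\end{proof}

\begin{lem}\label{lem7.2}
Let $F\subset\RR$ be a number field of degree $d$. Put
$V_F=\Hom_\QQ(F,\RR)$, with the $\QQ$-structure $\Hom_\QQ(F,\QQ)$, and
let $\tau\in V_F$ be the inclusion. Then there is an injective linear map
$\psi\colon V_F\to N^1(E^{2d})$, defined over $\QQ$, such that
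$\psi(\varphi)$ is nef if and only if $\varphi\in\RR_{\geq0}\tau$.
\end{lem}

\begin{proof}
Choose $\beta\in F$ which is positive under $\tau$ and negative under all
other real embeddings. We regard $\varphi\in V_F$ as a linear form on
$F\otimes_\QQ\RR\simeq\RR^{r_1}\times\mathbb C^{r_2}$. Let $S(\varphi)$
be the matrix of the quadratic form
$$
(x,y)\longmapsto\varphi(x^2)+\varphi(\beta y^2)
$$
with respect to a $\QQ$-basis of $F\oplus F$. The map
$\varphi\mapsto S(\varphi)$ is injective and defined over $\QQ$.
The first summand is positive semidefinite exactly when $\varphi$
vanishes on the complex factors and is a nonnegative combination of the
real embeddings. In that case, the second summand is positive
semidefinite exactly when no real embedding other than $\tau$ occurs.
So we can take $\psi(\varphi)=L(S(\varphi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.5}]
Put $F=\QQ(\alpha)$, and apply Theorem \ref{thm1.3} to $Y=E^{2d}$ and
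$V=\psi(V_F)$. By Lemma \ref{lem7.2}, the cone $\Nef(X)$ is spanned by the
big class $L=\iota(\psi(\tau))$. Let $\varphi_0,\ldots,\varphi_{d-1}$ be
the basis dual to $1,\alpha,\ldots,\alpha^{d-1}$. Then
$\tau=\sum_j\alpha^j\varphi_j$, and we take $L_j=\iota(\psi(\varphi_j))$.
If $d\geq2$, then $\RR_{\geq0}L$ has no nonzero rational point. Since
$\Pic(X)\to N^1(X)$ is injective, every nef line bundle on $X$ is then
trivial.
\end{proof}

For the last theorem we use the following result.

\begin{thm}[{Lesieutre, \cite[Theorem 1.2]{lesieutre}}]\label{thm7.3}
Let $S_0$ be the space of ordered $10$-tuples of distinct points of
$\PP^2_{\mathbb C}$, and let $M_s$ be the blow-up of $\PP^2$ at
$s\in S_0$. There is a real linear combination $\eta$ of the hyperplane
class and the exceptional classes which is nef on $M_s$ for very general
$s$, and which is not nef on $M_s$ for $s$ in an infinite union of prime
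divisors of $S_0$.
\end{thm}

The class $\eta$ in \cite{lesieutre} is the dominant eigenvector of an
integer matrix. We may therefore assume that its coefficients lie in a
number field $F\subset\RR$.

\begin{proof}[Proof of Theorem \ref{thm1.6}]
For $\varphi\in V_F$, let $\eta_\varphi$ be the class obtained by applying
$\varphi$ to the coefficients of $\eta$. Thus $\eta_\tau=\eta$.
Put $d=[F:\QQ]$ and
$$
Y_s=M_s\times E^{2d}\times\PP^1\times\PP^1.
$$
We embed $V=V_F\oplus\RR$ in $N^1(Y_s)$ by
$$
(\varphi,c)\longmapsto\eta_\varphi+\psi(\varphi)+c(f_1-f_2).
$$
This embedding is defined over $\QQ$, and \eqref{eq5.1} holds for a copy
of the diagonal of $\PP^1\times\PP^1$. By Lemma \ref{lem7.2}, the cone
$K_s=V\cap\Nef(Y_s)$ is the ray $\RR_{\geq0}(\tau,0)$ if $\eta$ is nef on
$M_s$, and it is $\{0\}$ otherwise. Choose coordinates $x_0,\ldots,x_r$
satisfying \eqref{eq5.2} on this ray. They then satisfy \eqref{eq5.2} for
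every $K_s$.

We make the remaining choices in Steps \ref{step5.1} and \ref{step5.2} of
the proof of Theorem \ref{thm1.3} over the geometric generic point of
$S_0$. They spread out over a variety $S$ with a dominant quasi-finite
morphism $S\to S_0$. After shrinking $S$, we have closed subschemes
$$
\mathcal D_i\subset\mathcal Z\subset P\times S,
$$
smooth over $S$, whose fibers have all the properties required in those
steps. The blow-up along $\bigsqcup_i\mathcal D_i$, the projective
bundles, and the gluing of Section \ref{sec4} commute with passage to
fibers. They give a smooth morphism $\mathcal X\to S$, which is proper by
the argument of Lemma \ref{lem2.1} applied over $S$.

For each closed point $s\in S$, the fiber $X_s$ is the variety
constructed from $Y_s$ and $V$ in the proof of Theorem \ref{thm1.3}.
So $\Nef(X_s)$ is $\QQ$-isomorphic to $K_s$, and its nonzero elements are
big. By Theorem \ref{thm7.3}, $K_s$ is a ray for very general $s$, and
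$K_s=\{0\}$ on a Zariski dense subset of $S$. In the latter case, the
convex cone $\NE(X_s)$ is dense in $N_1(X_s)$ by duality, and hence is
equal to it.
\end{proof}

\end{document}
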